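\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Int}{\operatorname{Int}}

\title{\large\bf COMPACT STEIN SURFACES AS COVERS OF $B^4$\\
BRANCHED OVER A FIXED CURVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a single positive braided surface in $B^4$ whose branched
coverings are, up to Stein deformation, all the compact Stein surfaces. This answers a
question of Piergallini and Zuddas. The surface can be taken to consist of two disks and
to have three twist points, or else to have degree four and three twist points. None of
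these numbers can be lowered.
\end{abstract}

\section*{Introduction}

Compact Stein surfaces are a main source of tight contact $3$-manifolds, and they admit
a purely topological description. Loi and Piergallini \cite{LP} proved that, up to
orientation preserving diffeomorphisms, they are the coverings of
$B^4\cong B^2\times B^2$ branched over positive braided surfaces, and also the positive
allowable Lefschetz fibrations over $B^2$ with bounded fiber. Akbulut and Ozbagci
\cite{AO} gave another construction of the fibration. It was later made compatible with
the contact structure by Plamenevskaya \cite{P}, and with the deformation class of the
Stein structure by Giroux and Pardon \cite{GP}.

In the theorem of Loi and Piergallini the branch surface depends on the manifold. In
dimension three such a dependence can be removed, by the universal links of Thurston and
of Hilden, Lozano and Montesinos \cite{HLM}. Transverse versions are due to Casals and
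Etnyre \cite{CaE} and to Rodr\'iguez-Viorato \cite{RV}. In dimension four, Piergallini
and Zuddas \cite{PZ} constructed a ribbon surface in $B^4$, made of an annulus and two
disks, over which every orientable $4$-dimensional $2$-handlebody is a branched
covering. Their surface cannot be positive, since some of its coverings are not Stein,
and they asked whether there is a positive braided surface which is universal for
compact Stein surfaces. To our knowledge this question has remained open. The closest
results are those of Zuddas \cite{Z}, who obtains the Stein surfaces as pull-backs of one
Lefschetz fibration for each genus, and of Oba \cite{O}, who finds arbitrarily many
different Stein structures on coverings with a common branch set.

In this paper we answer the question affirmatively, and we determine how small a
universal surface can be. We construct a positive braided surface $U$, consisting of two
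disks with three twist points in all, such that every compact Stein surface is
deformation equivalent to an analytic covering of $B^2\times B^2$ branched over $U$. The
degree of $U$ is five. A variant $U'$, with one more component, has degree four and three
twist points. On the other hand, a universal positive braided surface must have at least
two disk components, at least three twist points and degree at least four.

The proof has three parts. First we stabilize a Lefschetz fibration until its vanishing
cycles form three families of disjoint chains, with local complexity bounded by an
absolute constant. The stabilizations are a combinatorial form of the suspension of a
singularity, and the idea of using them to make curves disjoint on a page comes from
\cite{AO}. Then a colouring argument shows that all such fibrations lift from one finite
configuration of arcs in a disk. Finally we make this configuration part of a
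rotationally symmetric one and pass to the quotient. Symmetrization of the branch set is
the method of \cite{HLM} and \cite{PZ}. Here it is carried out in the braid group, so
that positivity is preserved.

\medskip
The paper is organized as follows. Section \ref{fib} gives the normal form for Lefschetz
fibrations. Section \ref{braid} contains the lemmas on braided surfaces and on lifting of
arcs. In section \ref{stein} we prove the main theorem (theorem \ref{main}) and its
sharpness (theorem \ref{sharp}). In section \ref{fill} we deduce a fillability criterion
in terms of a single closed braid.

\section{Lefschetz fibrations}\label{fib}

All manifolds are oriented and all diffeomorphisms preserve orientation. A \emph{Stein
surface} is always compact and connected, with strictly pseudoconvex boundary. We call a
quantity \emph{bounded} if it is less than an absolute constant, independent of the Stein
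surface under consideration.

A \emph{system} $(F;\gamma_1,\dots,\gamma_n)$ consists of a compact connected surface $F$
with non-empty boundary and a sequence of isotopy classes of homologically non-trivial
simple closed curves in $F$. It describes a positive allowable Lefschetz fibration over
$B^2$ with total monodromy $\tau_{\gamma_n}\circ\dots\circ\tau_{\gamma_1}$, where
$\tau_\gamma$ is the right-handed Dehn twist along $\gamma$. Two systems are
\emph{equivalent} if they are related by diffeomorphisms of the fiber and by the
following moves and their inverses:
\begin{itemize}
\item \emph{Hurwitz move}: replace a consecutive pair $(\gamma,\gamma')$ by
$(\gamma',\tau_{\gamma'}(\gamma))$;
\item \emph{stabilization}: attach a $1$-handle to $F$ and insert, anywhere in the
sequence, a curve running once over it.
\end{itemize}
Thus a curve moved to the right past some curves is replaced by its image under the
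product of their twists, and a curve moved to the left by its image under the inverse
product. Disjoint curves commute.

We use the following form of the correspondence of \cite{LP} and \cite{AO}. See
\cite[theorems 1.5 and 1.10, sections 1.2 and 6]{GP}, together with \cite{CE} for the
passage between Stein and Weinstein deformations and \cite{LVW} for the independence of
choices.

\begin{theorem}\label{gp}
A system determines a Stein surface up to deformation, and equivalent systems determine
the same deformation class. Every Stein surface arises in this way. If $V\to B^2$ is a
holomorphic Lefschetz fibration whose horizontal boundary is a regular level set of a
strictly plurisubharmonic function on $V$, then rounding the corners of $V$ gives the
Stein surface determined by its vanishing cycles.
\end{theorem}

We describe fibers by ribbon graphs, always reading the half-edges at a vertex
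\emph{clockwise}. The surface of a ribbon graph $\Gamma$ is denoted by $N(\Gamma)$. It
does not change if we subdivide an edge, add a pendant edge, contract an edge which is
not a loop, or split a vertex (the inverse of a contraction). Curves are described by
closed edge paths. This is enough, since homotopic simple closed curves are isotopic.

Let $\theta_e$ be the ribbon graph with two vertices, the \emph{poles}, joined by edges
$t_1,\dots,t_e$ which occur in this cyclic order at both poles. Put
$a_i=t_i\cup t_{i+1}$. We call $(a_1,\dots,a_{e-1})$ the \emph{block} of $\theta_e$. The
boundary of $N(\theta_e)$ is connected when $e$ is odd.

\begin{lemma}\label{double}
Let $t$ be an edge of a ribbon graph $G$, not a loop. Let $t'$ be a further edge with the
same ends, which in $G\cup t'$ comes immediately after $t$ at both ends. Then the twist
along $t\cup t'$ sends every path in $G$ to the path obtained by replacing $t$ with $t'$.
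\end{lemma}

\begin{proof}
The surface $N(t\cup t')$ is an annulus. The other half-edges at the two ends of $t$ are
attached to different boundary components of it. A passage along $t$ is therefore a
spanning arc of the annulus, and turning right along the core changes it into the
spanning arc through $t'$. The rest of the path can be kept off the core.
\end{proof}

\begin{lemma}\label{rotate}
Let $\mu=\tau_{a_{e-1}}\circ\dots\circ\tau_{a_1}$, and let $o$ be a pole of $\theta_e$.
Consider a chord of the vertex disk of $o$, with its ends in two corners between
consecutive edges. Then $\mu$ sends it to the path which goes to the other pole along the
edge preceding the first corner, and returns along the edge preceding the second corner.
For $\mu^{-1}$ the same holds with the edges following the corners.
\end{lemma}

\begin{proof}
Any chord is a product of the chords $\varepsilon_1,\dots,\varepsilon_{e-1}$ and their
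inverses, where $\varepsilon_i$ goes from the corner before $t_i$ to the corner after
$t_i$. For $i>1$, the chord $\varepsilon_i$ misses $a_1,\dots,a_{i-2}$. The twist along
$a_{i-1}$ turns it into $t_{i-1}t_i^{-1}$, which misses $a_i,\dots,a_{e-1}$. The twist
along $a_1$ turns $\varepsilon_1$ into $t_2t_1^{-1}$, and by lemma \ref{double} the
remaining twists turn this into $t_et_1^{-1}$. The statement for $\mu^{-1}$ is the mirror
image.
\end{proof}

The block of $\theta_e$ is the standard distinguished system of vanishing cycles of the
singularity $z^2-u^e$. The Milnor fiber $N(\theta_e)$ is the double covering of the
$u$-plane branched at the vertices of a regular $e$-gon, and the $a_i$'s cover
consecutive sides. They are taken in the order for which their product has the $e$-fold
symmetry, as lemma \ref{rotate} confirms. In particular, up to Hurwitz moves, the block
does not depend on which edge is called $t_1$.

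Our first normal form bounds the local complexity of a system.

\begin{proposition}\label{bounded}
Every system is equivalent to a system on a ribbon graph without loops, in which the
curves are embedded cycles of bounded length, every vertex has bounded valence and lies
on a bounded number of curves, and every edge lies on at least one curve.
\end{proposition}

\begin{proof}
After stabilizing, we may assume that $F$ has positive genus and connected boundary. Then
the curves $\gamma_1,\dots,\gamma_n$ are non-separating. The surface $F$ has a trivalent
spine containing a cycle of two edges: take $\theta_3$ and, in genus $g>1$, join its
third edge by a bridge to a trivalent spine of genus $g-1$. All non-separating curves are
equivalent under diffeomorphisms, so each $\gamma_i$ is such a cycle in some trivalent
spine. Moreover, any two trivalent spines are related, up to isotopy, by Whitehead moves
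(this is dual to the flip theorem of \cite{H}).

We build a ribbon graph $\Gamma$ step by step. At each stage it contains an \emph{active}
subgraph $T$, which is a trivalent spine of a copy of $F$ with all its edges bisected.
The sequence consists of some \emph{settled} curves, followed by the \emph{remaining}
curves $\gamma_i,\dots,\gamma_n$, which lie in $N(T)$. At the start $\Gamma=T$ and no
curve is settled. There are three operations.

\smallskip
\emph{Renewal.} Each edge of $T$ has exactly one trivalent end. So we can order the edges
of $T$ in such a way that, at each vertex, the incident edges $f_1<\dots<f_r$ are met
counterclockwise. We add a new edge $f'$ with the same ends as $f$, for each edge $f$ of
$T$. At each vertex the new half-edges are consecutive in $\Gamma$ and are placed so as
to give the clockwise order
\[
f_r,\dots,f_1,f'_r,\dots,f'_1 .
\]
We add them one at a time, following the order of the edges. When $f'$ is added, we
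stabilize by appending $c_f=f\cup f'$ to the sequence, and we move the remaining curves
to the right past $c_f$.

Just before this step, the remaining curves lie in the graph obtained from $T$ by
replacing each earlier edge with its copy. At an end of $f=f_l$, the half-edges of this
graph together with $f'$ are $f_r,\dots,f_l,f'_l,\dots,f'_1$. So $f'$ comes immediately
after $f$, and by lemma \ref{double} the step replaces $f$ with $f'$ in the remaining
curves. At the end these curves lie in the new copy of $T$.

Now we split each vertex of $T$ in two, separating the new half-edges from all the old
ones by a \emph{vertical} edge. The new copy of $T$ becomes the active subgraph. Each
$c_f$ is an embedded cycle of length four, and we declare it settled.

\smallskip
\emph{Whitehead move.} Just after a renewal, we contract in $\Gamma$ a bisected edge of
$T$ with distinct ends. Then we expand the resulting vertex into a path of two edges, so
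that $T$ undergoes the Whitehead move. The three vertical edges involved stay in their
corners. The only settled curves affected are some $c_f$'s of the last renewal. Each of
them meets the contracted path in a connected set, so it remains an embedded cycle, of
length at most six.

\smallskip
\emph{Settling.} Just after a renewal, if $\gamma_i$ is a cycle of four edges of $T$, we
declare it settled.

\smallskip
We start with a renewal. Then we perform Whitehead moves until $\gamma_1$ can be settled,
we settle it, and we go on in the same way with $\gamma_2,\dots,\gamma_n$. Each Whitehead
move and each settling is followed by a renewal. In the end, each copy of $T$ meets only
the curves of two renewals and at most one $\gamma_i$, and it has undergone at most one
Whitehead move. The bounds follow, and each edge lies on some $c_f$.
\end{proof}

A \emph{$\theta$-subgraph} of a ribbon graph is a subgraph $H$, together with a forest in
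$H$ whose contraction turns $H$ into $\theta_e$ for some $e\geq2$. It carries a block in
$N(H)$, and we also refer to $H$ itself as a block. An embedded cycle is a block with
$e=2$. A \emph{three-level system} is a system on a ribbon graph whose sequence is a
concatenation of blocks, divided into three consecutive groups, the \emph{levels}, such
that blocks of the same level have no vertex in common.

\begin{proposition}\label{three}
Every system is equivalent to a three-level system in which the valences of the vertices
and the numbers of edges of the blocks are bounded, and the blocks of level $2$ are
cycles.
\end{proposition}

\begin{proof}
Start with a system as in proposition \ref{bounded}. We call its curves \emph{strands},
and we call the position of a strand among the strands its \emph{height}. The strands
will form level 2. All new curves will be put in blocks before the strands (level 1) or
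after them (level 3). By lemma \ref{double}, an edge $t$ can be split in two ways, at any
chosen place in the sequence of strands.
\begin{itemize}
\item[$(+)$] Add an edge $t'$ immediately after $t$ at both ends. Insert $t\cup t'$ at
the chosen place, and move the lower strands to the right past it. These now use $t'$
instead of $t$, and the new curve lies just before all the strands.
\item[$(-)$] Add an edge $t'$ immediately before $t$ at both ends. Insert $t\cup t'$ at
the chosen place, and move the higher strands to the left past it. These now use $t'$
instead of $t$, and the new curve lies just after all the strands.
\end{itemize}

\emph{Step 1: the edges.} Suppose an edge carries $e\geq2$ strands, and call it $t_e$.
For $i=1,\dots,e-1$, we split $t_{e-i+1}$ by $(-)$ just above the $i$-th lowest of these
strands, and call the new edge $t_{e-i}$. The edge is replaced by a copy of $\theta_e$,
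whose block lies after the strands. We do this for all edges. Then every edge carries
exactly one strand, and the edges of each new $\theta_e$ are consecutive at both poles.

\smallskip
\emph{Step 2: the vertices.} Let $o$ be a vertex at which each half-edge carries exactly
one strand, and which no strand crosses twice. List its half-edges $x_1,\dots,x_{2m}$
clockwise, and label each with the height of its strand. Every label occurs twice.

A \emph{transfer to level 1} is the following operation. Join $o$ to a new vertex $o'$ by
$2m$ edges forming a copy of $\theta_{2m}$, one immediately before each $x_i$. The first
edge is pendant and each of the others is the handle of a stabilization, so we may insert
the block of $\theta_{2m}$ just after the strands. Move the strands to the right past it.
By lemma \ref{rotate}, the strand which crossed $o$ from $x_i$ to $x_j$ now goes to $o'$
along the edge preceding $x_i$, and returns along the edge preceding $x_j$. So at $o$ the
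strands join adjacent half-edges, and $o'$ has the list of labels that $o$ had.

For a \emph{transfer to level 3}, we put the new edges immediately after the $x_i$'s,
insert the block just before the strands, and move the strands to the left past it.

Suppose that $x,y$ are consecutive in the list and that $x$ has the smaller label. Then
we can modify the transfer as follows.
\begin{itemize}
\item For level 1, omit the new edge between $x$ and $y$, and number the others so that
the one before $x$ is the last one, $t_e$. After the transfer, the strands of $x$ and $y$
both run along $t_e$. Split $t_e$ by $(+)$ between their heights. This appends $a_e$ to
the block and gives the order $t_e,t_{e+1},x,y$ at $o$, with $x$ joined to $t_{e+1}$ and
$y$ to $t_e$.
\item For level 3, omit the new edge between $x$ and $y$, let $t_1$ be the one after $y$,
and split it by $(-)$ between the two heights. This adds a first curve to the block and
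gives the order $x,y,t_0,t_1$ at $o$, with $y$ joined to $t_0$ and $x$ to $t_1$.
\end{itemize}
In both cases the strands do not cross each other at $o$, and the list at $o'$ is the old
list with the labels of $x$ and $y$ interchanged.

At each original vertex $o_0$ we make an unmodified transfer to level 1, creating a
vertex $o_1$. Then we make modified transfers from $o_1$ to $o_2$, from $o_2$ to $o_3$,
and so on, alternately to levels 3 and 1, until the list is non-increasing. This takes at
most $\binom{2m}{2}$ steps, a bounded number. At the last vertex equal labels are
adjacent. So the strands no longer cross anywhere.

\smallskip
\emph{Step 3: separating the blocks.} At every vertex, the pairs of half-edges joined by
strands are adjacent, except for the outer pair in the nested configurations above. We
split off each adjacent pair to a new vertex. Then we split off each outer pair, together
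with the new edge lying between its members. The strands are now disjoint embedded
cycles. At an original vertex $o_0$, the new edges leading to one $\theta_e$ of step 1
are consecutive, and we split off each such group as well.

Every $\theta_e$ of steps 1 and 2 has become a $\theta$-subgraph, made of its own edges
and of the minimal trees which connect them at the two poles. Two of these in the same
level either had no pole in common, or both come from step 1 and have just been
separated. All the bounds are clear from the construction.
\end{proof}

\section{Braided surfaces}\label{braid}

Let $D$ be the unit disk, with a set $P$ of $m$ marked points in its interior. An
\emph{arc} is an embedded arc joining two marked points and missing the others. A
sequence of arcs $\alpha_1,\dots,\alpha_k$ determines a positive braided surface
$S\subset B^2\times D$ of degree $m$ with $k$ twist points, whose braid monodromy is the
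sequence of right-handed half twists along the $\alpha_i$'s. Every positive braided
surface arises in this way. The surface $S$ has the homotopy type of the abstract graph
with vertices $P$ and edges $\alpha_i$. The group $\pi_1(B^2\times D-S)$ is the quotient
of $\pi_1(D-P)$ which identifies the meridians at the two ends of each $\alpha_i$ (see
\cite{R2}).

\begin{theorem}[Rudolph \cite{R1}; cf.\ \cite{R2}, \cite{LP}]\label{rud}
Every sequence of right-handed half twists is the braid monodromy of a non-singular
complex analytic curve in $B^2\times\Int D$.
\end{theorem}

Let $q:F\to D$ be a connected covering, branched at some of the points of $P$. An arc
$\alpha$ is \emph{liftable} if the meridians at its two ends, joined along $\alpha$, have
the same monodromy. Equivalently, each component of $q^{-1}(\alpha)$ is a copy of some
$\theta_e$. The components with $e\geq2$ are called the \emph{lifts} of $\alpha$.

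\begin{proposition}\label{cover}
The covering $q$ extends to a covering $p:X\to B^2\times D$ branched over $S$ iff all the
$\alpha_i$'s are liftable. In this case $p$ can be taken analytic, and a small
perturbation of the boundary makes $X$ into a Stein surface. This is the Stein surface
determined by the blocks of the lifts of $\alpha_1$, followed by those of $\alpha_2$, and
so on.
\end{proposition}

\begin{proof}
The first assertion follows from the above presentation of the group. Take $S$ analytic,
and extend it to a slightly larger open bidisk. Since $S$ is non-singular, the local
models $(u,v)\mapsto(u^e,v)$ make the covering of this bidisk into a complex manifold.
It is Stein, being finite over a Stein manifold.

Let $(w,z)$ be the coordinates of $B^2\times D$. The function $f=w\circ p$ is a
submersion except over the twist points. Near a twist point $S$ has the form $w=z^2$. So
each lift $\theta_e$ of the corresponding arc gives one critical point, with local model
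$f=z^2-u^e$. A small generic holomorphic perturbation of $f$ replaces it by $e-1$
non-degenerate critical points, whose vanishing cycles form the block of $\theta_e$.
Finally, we add a small strictly plurisubharmonic function to the defining function
$|z\circ p|^2-1$ of the horizontal boundary, and apply theorem \ref{gp}.
\end{proof}

We need some facts about coverings of a disk $E$. By a \emph{tongue} we mean a disk
attached to $E$ along an arc of $\Bd E$. To add a \emph{trivial branch point of index
$e$} means to attach a tongue containing a new branch point, whose monodromy is an
$e$-cycle on one old sheet and $e-1$ new sheets. This does not change the covering
surface.

\begin{theorem}\label{classical}
Let $N$ be a compact connected surface with connected boundary, and let $q,q':N\to E$ be
simple coverings of the same degree $d\geq3$. Then $q'=h\circ q\circ\psi$, where $h$ is a
diffeomorphism of $E$ and $\psi$ is a diffeomorphism of $N$ isotopic to the identity.
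\end{theorem}

This combines two classical results. The coverings $q$ and $q'$ are equivalent
\cite[theorem A]{MP}, and every diffeomorphism of $N$ is isotopic to the lift of a
diffeomorphism of $E$. The latter is in \cite{BW} for $d=3$, and it persists when trivial
branch points of index 2 are added.

For $e=2$, the next lemma is the familiar lifting of the cube of a half twist (cf.\
\cite{BW}, \cite{MP}).

\begin{lemma}\label{exchange}
Let $q:N\to E$ be a connected covering with $\Bd N$ connected, and let $v$ be a branch
point whose monodromy is a single $e$-cycle. Add a trivial branch point $y$ of index $e$.
Then there is a diffeomorphism of the enlarged disk which exchanges $v$ and $y$, fixes
the boundary and the other branch points, and lifts to a diffeomorphism isotopic to the
identity relative to the boundary.
\end{lemma}

\begin{proof}
The monodromy of $\Bd E$ permutes the old sheets cyclically. Join $y$ to $v$ by an arc
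which first winds a suitable number of times around a collar of $\Bd E$. Along this arc
the two monodromies $\lambda,\nu$ are $e$-cycles with exactly one common sheet. So the
preimage of a disk neighborhood of the arc is a union of disks, and $\pi=\lambda\nu$ is a
$(2e-1)$-cycle.

The half twist $h$ along the arc changes $(\lambda,\nu)$ into another pair of $e$-cycles
with one common sheet and product $\pi$. Any two such pairs are conjugate by a
permutation of the $2e-1$ sheets. This permutation centralizes $\pi$, so it is a power of
$\pi$. Since $h^2$ acts as conjugation by $\pi^{\pm1}$, some odd power of $h$ fixes
$(\lambda,\nu)$. This power lifts to a diffeomorphism supported in a union of disks.
\end{proof}

\begin{lemma}\label{arcs}
Let $q:N\to E$ be a simple covering.
\begin{enumerate}
\item[(i)] Suppose that $N=N(\theta_e)$ with $e\geq3$ odd, and that $q$ has degree at
least $e$. Add two trivial branch points $x,y$ of index $e$. Then there is a liftable arc
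from $x$ to $y$ whose only lift is isotopic to $\theta_e$.
\item[(ii)] Suppose that $N$ is an annulus, and that $E$ is the union of a disk $E'$ and
a tongue containing one branch point $x$, with $q^{-1}(E')$ a disk. Add to $E'$ a trivial
branch point $y$ of index $2$. Then there is a liftable arc from $y$ to $x$ whose only
lift is the core of $N$. It can be chosen to meet the tongue of $x$ in a prescribed path
from $E'$ to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cyclic $e$-fold covering of a disk branched at two points has $\theta_e$ as the
lift of an arc. Split each of the two points into $e-1$ simple ones, and add trivial
branch points of index 2 until the degree is that of $q$. Compare the result with $q$ by
theorem \ref{classical}. We find disjoint disks $E_1,E_2\subset\Int E$ with the following
property. Merging the branch points in $E_i$ to one point $v_i$ gives a covering $q_1$,
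equal to $q$ outside $E_1\cup E_2$, for which the monodromy at $v_i$ is an $e$-cycle and
some arc from $v_1$ to $v_2$ lifts to $\theta_e$, up to isotopy.

Apply lemma \ref{exchange} to $v_1,x$ and then to $v_2,y$. We get an arc from $x$ to $y$
with the same lift. It misses $v_1$ and $v_2$, so it can be isotoped off $E_1\cup E_2$.
Then it works for $q$ as well.

(ii) Let $b\in\Bd E'$ be the initial point of the prescribed path, and let $\lambda$ be
the monodromy of $x$ along this path. Over $E'$ the covering is given by a factorization
of a $d$-cycle into $d-1$ transpositions. All such factorizations are Hurwitz equivalent,
and $\lambda$ is the first factor of one of them. So there is a path in $E'$ from $b$ to
a branch point $v$ with monodromy $\lambda$. Together with the prescribed path, it forms
a liftable arc from $v$ to $x$. Its lift is a simple closed curve passing once through
the band over the tongue of $x$, hence it is the core of $N$. Now exchange $v$ and $y$ by
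lemma \ref{exchange}, applied over $E'$.
\end{proof}

We conclude this section with the symmetrization. Fix integers $r\geq1$ and $\ell\geq2$,
and put $n=2^{r+2}$. Mark the point $z_0=1/3$ in $D$. On the circle of radius $2/3$, mark
consecutive points $z_1=2/3,z_2,\dots,z_\ell$, with arguments in $[0,\pi/n)$. Let
$\sigma_1$ be the radial arc from $z_0$ to $z_1$. For $i\geq2$, let $\sigma_i$ be the
short circular arc from $z_{i-1}$ to $z_i$. The image of these points and arcs under the
rotation by $2\pi k/n$ is the \emph{$k$-th column}. We use the same names $z_i$ and
$\sigma_i$ in all columns, and we call $z_0$ the \emph{inner} point of a column and the
others its \emph{outer} points. The columns $k=2,2^2,\dots,2^r$ are the \emph{chosen}
ones.

Let $R$ be an annular sector lying strictly between the two circles, crossed by the arcs
$\sigma_1$ of all the chosen columns, and missing the negative real axis. Each chosen
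point is reached from $R$ by a thin radial tongue. For an inner point $d$ and an outer
point $v$ of chosen columns, let $\eta(d,v)$ be an arc from $d$ to $v$ through $R$ and
the two tongues, along which the radius is strictly increasing. Let $A(d,v)$ be the full
twist along $\eta(d,v)$. We denote by $\mathcal G$ the group generated by the $A(d,v)$'s
with $d$ and $v$ in \emph{different} chosen columns. Finally, let $\kappa:D\to D$ be the
map $\zeta\mapsto\zeta^n$.

\begin{lemma}\label{cyclic}
For every $g\in\mathcal G$ and every $i$, there is an arc $\beta$ from $\kappa(z_{i-1})$
to $\kappa(z_i)$, missing $0$ and the other points $\kappa(z_j)$, with the following
property. Let $q:F\to D$ be a covering branched only at chosen points, for which the arcs
$g(\sigma_i)$ of the chosen columns are liftable. Then $\beta$ is liftable for
$\kappa\circ q$, and its lifts are, up to isotopy, those of these arcs.
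\end{lemma}

\begin{proof}
Let $A(d,v)$ be a generator of $\mathcal G$. The $n$ rotated copies of $\eta(d,v)$ are
disjoint, since the radius increases along them. The product $\widehat A$ of the full
twists along them commutes with the rotation. The differences $2^a-2^b$, with
$1\leq a,b\leq r$ and $a\neq b$, are pairwise distinct modulo $n$. So $\eta(d,v)$ is the
only copy with both ends in chosen columns. Hence $\widehat A$ is isotopic to $A(d,v)$
relative to the chosen points.

It follows that $g$ is isotopic, relative to the chosen points, to a diffeomorphism
$\widehat g$ which commutes with the rotation and fixes the center and the points of all
the columns. Put $\beta=\kappa(\widehat g(\sigma_i))$. Its preimage under $\kappa$
consists of the arcs $\widehat g(\sigma_i)$ of all the columns. For a chosen column this
arc is isotopic to $g(\sigma_i)$. For the other columns its ends are not branch points of
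$q$, so it is liftable and has no lifts.
\end{proof}

\section{Stein surfaces}\label{stein}

We can now prove the main theorem.

\begin{theorem}\label{main}
There exist positive braided surfaces $U,U'\subset B^2\times B^2$, each with three twist
points, where $U$ has degree $5$ and consists of two disks, and $U'$ has degree $4$ and
consists of two disks and a punctured torus, with the following property. For a smooth
oriented connected compact $4$-manifold $X$ with boundary, these conditions are
equivalent up to orientation preserving diffeomorphisms:
\begin{enumerate}
\item[(a)] $X$ is a Stein surface;
\item[(b)] $X$ is a covering of $B^2\times B^2$ branched over $U$;
\item[(c)] $X$ is a covering of $B^2\times B^2$ branched over $U'$.
\end{enumerate}
Moreover, $U$ and $U'$ can be taken to be complex analytic curves, and every Stein
surface is deformation equivalent to the Stein surface of an analytic covering branched
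over $U$, and to that of one branched over $U'$. The branching indices of these coverings
are bounded.
\end{theorem}

\begin{proof}
By proposition \ref{cover}, (b) and (c) imply (a), whatever the positive surfaces $U$ and
$U'$ are. For the converse, represent a Stein surface $X$ by a three-level system on a
ribbon graph $\Gamma$, as in theorem \ref{gp} and proposition \ref{three}. We shall find
three arcs in a marked disk, independent of $X$, and a covering of this disk for which
their lifts form a system equivalent to the given one. Then theorems \ref{gp} and
\ref{rud} and proposition \ref{cover} conclude the proof. We begin with $U'$, since in
that case the three levels are treated alike.

\medskip
\emph{Case 1: the surface $U'$.}
If a block has $e$ even, we add an edge immediately after $t_e$ and append $a_e$ to the
block. This is a stabilization, so we may assume that $e$ is always odd. To each block we
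attach a pendant edge, which we regard as part of the block, and we call its free end $w$
an \emph{anchor}. At $w$ we attach two new copies of $\theta_e$, with the same $e$, each
having $w$ as one pole and a new vertex as the other. We insert their blocks in the two
levels other than that of the given block. These are stabilizations too.

Now every anchor $w$ belongs to exactly one block $H_{w,j}$ of level $j$, for $j=1,2,3$.
Every block contains exactly one anchor, and blocks of the same level are still disjoint.
Finally, we subdivide every edge into three. All the bounds persist.

\smallskip
\emph{Colours and types.} Let $L$ be an absolute constant which exceeds by at least 2 the
number of edges of any $H_{w,1}\cup H_{w,2}\cup H_{w,3}$. Since the valences are bounded,
a fixed finite set of labels suffices to label the edges so that distinct edges at
distance at most $L$ have different labels. Each edge has at most one end of valence
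greater than two. We number the edges clockwise around each such vertex, and give the
number 0 to the other edges. The \emph{colour} of an edge is the pair (number, label),
and colours are ordered lexicographically. Thus, at every vertex, the colours increase
clockwise from a suitable first edge.

The \emph{type} of an anchor $w$ is the isomorphism class of the triple of coloured
blocks $(H_{w,1},H_{w,2},H_{w,3})$, with their forests and their anchor. As $X$ varies,
only finitely many colours and types occur. All the choices made below in the disk $D$
depend only on these two finite sets.

\smallskip
\emph{The covering.} Take the configuration of section \ref{braid} with $\ell=2$, and
with one chosen column for each colour and one for each type. In the column of a colour
$c$ we use only the inner point, which we call $d_c$. We arrange that the tongues of the
$d_c$'s follow the order of the colours clockwise along $\Bd R$. In the column of a type
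$t$ we use only $x_t=z_1$ and $y_t=z_2$. We merge their tongues into a single one, which
contains the arc $\sigma_2$ of that column, denoted by $\sigma_t$.

Define a covering $q$ of $D$ as follows. Its sheets over $R$ are the vertices of
$\Gamma$. The monodromy at $d_c$ is the product of the disjoint transpositions given by
the edges of colour $c$. Each sheet is then a vertex disk and each edge is a band,
attached in the right cyclic order. So the covering surface is $N(\Gamma)$. Next, for
each anchor $w$ of type $t$, whose blocks have the parameter $e$, we add $e-1$ new sheets
which the monodromy at $x_t$ permutes cyclically with $w$. We do the same for $y_t$, with
$e-1$ further sheets. This does not change the covering surface.

Fix a level $j$. For a type $t$, let $D_t$ be the disk formed by $R$, the tongue of $x_t$
and $y_t$, and the tongues of the colours occurring in $H_{w,j}$ for $w$ of type $t$. Let
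$N_w$ be the component of $q^{-1}(D_t)$ containing the sheet $w$. By the choice of $L$,
the edges of $H_{w,j}$ have distinct colours, and no other edge meeting $H_{w,j}$ has one
of these colours. So $N_w$ is a copy of $N(H_{w,j})$. The covering $N_w\to D_t$ is a
simple one with two trivial branch points added, and it depends, together with the graph
$\theta_e$ in it, only on $t$ and $j$. The surfaces $N_w$ for different anchors are
disjoint, since they involve disjoint sets of sheets.

By lemma \ref{arcs}(i), there is an arc $\alpha_t\subset D_t$ from $x_t$ to $y_t$ whose
lift in each $N_w$ of type $t$ is the graph $\theta_e$ of $H_{w,j}$, up to isotopy.

\smallskip
\emph{The arcs.} We can write $\alpha_t=g_t(\sigma_t)$, with $g_t$ a product of twists
$A(d,x_t)^{\pm1}$ and $A(d,y_t)^{\pm1}$, where $d$ ranges over the points $d_c$ in $D_t$.
Indeed, shrinking $\alpha_t$ and moving it to $\sigma_t$ shows that such a $g_t$ exists
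in the group of pure braids of $D_t$ which become trivial when $x_t$ and $y_t$ are
forgotten. This group is generated by the above twists and by the full twist $A_t$ along
$\sigma_t$. The arcs $\eta(d,x_t)$, $\eta(d,y_t)$ and $\sigma_t$ bound a triangle with no
marked point inside. The product of the three twists, in the appropriate order, is
central in the braid group of a neighborhood of this triangle. So $A_t$ normalizes the
subgroup generated by the other twists. As $A_t$ fixes $\sigma_t$, it can be left out.

Thus $g_t\in\mathcal G$. Let $g_j\in\mathcal G$ be the product of the $g_t$'s over all
types, in a fixed order. We claim that \emph{the arcs $g_j(\sigma_t)$ are liftable for
$q$, and their lifts are the blocks of level $j$, up to isotopy.}

For a type $t$, let $q'$ be equal to $g_t^{-1}\circ q$ on the surfaces $N_w$ of type $t$,
and to $q$ elsewhere. On any other component of $q^{-1}(D_t)$ there is no branching over
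$x_t$ or $y_t$. Since $g_t$ is isotopic to the identity relative to $\Bd D_t$ and to the
points $d_c$, it lifts on such a component to a diffeomorphism isotopic to the identity
relative to the boundary. Hence $q'=g_t^{-1}\circ q\circ\psi$, with $\psi$ isotopic to
the identity.

The surfaces $N_w$ are disjoint, so $q'$ is still equal to $q$ on those of the other
types. We can therefore repeat the operation with each type in turn. We end with a
covering $q''=g_j^{-1}\circ q\circ\psi''$, where $\psi''$ is isotopic to the identity,
which is equal to $g_t^{-1}\circ q$ on each $N_w$ of type $t$. For $q''$, the arc
$\sigma_t$ is liftable and its lifts are those of $\alpha_t$ for $q$. This proves the
claim.

\smallskip
\emph{The quotient.} In the column of a colour, the ends of $g_j(\sigma_2)$ are not
branch points of $q$. So lemma \ref{cyclic} applies to $g_j$ and $\sigma_2$. It gives
arcs $\beta_1,\beta_2,\beta_3$ from $\kappa(z_1)$ to $\kappa(z_2)$, independent of $X$,
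whose lifts for $\kappa\circ q$ are the three levels of our system. Let $U'$ be the
positive braided surface of these arcs, with marked points
$0,\kappa(z_0),\kappa(z_1),\kappa(z_2)$. The first two points give two disks, and the
last two give a punctured torus. The branching index is $n$ over the first disk, and it
is 1, 2 or one of the bounded numbers $e$ elsewhere.

\medskip
\emph{Case 2: the surface $U$.}
This time we make $e$ odd only in levels 1 and 3, so that the blocks of level 2 remain
cycles. We attach pendant edges and anchors as before, but no new copies of $\theta_e$.
So each anchor belongs to just one block. We subdivide and colour the edges as in case 1.

In each cycle of level 2 we mark an edge with both ends bivalent. The type of its anchor
is defined as before, taking the marked edge into account. Then we give the marked edge a
new colour, which is the type itself. Edges with the same new colour had the same old
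colour, so they are at distance greater than $L$. Their ends are bivalent, so the new
colours can be placed anywhere in the order. The types of the anchors of levels 1 and 3
are defined using this new colouring, and they record the level.

Take $\ell=3$, with one chosen column for each old colour and one for each type. We use
the following points, which we call \emph{essential}.
\begin{center}
\begin{tabular}{l|l|c}
column of & essential points & arc $\sigma_t$\\ \hline
an old colour $c$ & $d_c=z_0$ & \\
a type $t$ of level 1 & $x_t=z_1,\ y_t=z_2$ & $\sigma_2$\\
a type $t$ of level 2 & $x_t=z_0,\ y_t=z_1$ & $\sigma_1$\\
a type $t$ of level 3 & $x_t=z_2,\ y_t=z_3$ & $\sigma_3$
\end{tabular}
\end{center}
For $t$ of level 2, the inner point $x_t$ serves as the point of the new colour $t$. The
covering $q$ is defined as in case 1, except that for these types we add new sheets only
at $y_t$, one for each anchor.

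For levels 1 and 3 we obtain $g_1,g_3\in\mathcal G$ exactly as before. For $t$ of level
2, we define $D_t$ and $N_w$ in the same way. Now $N_w$ is an annulus, and the part of it
over the complement of the tongue of $x_t$ is a disk. Lemma \ref{arcs}(ii) gives an arc
$\alpha_t$ which lifts to the core, and which agrees with $\sigma_t$ in the tongue of
$x_t$. Hence $\alpha_t$ is obtained from $\sigma_t$ by pushing $y_t$ along a loop in the
rest of $D_t$. That is, $\alpha_t=g_t(\sigma_t)$ with $g_t$ a product of twists
$A(d,y_t)^{\pm1}$ with $d\neq x_t$. So $g_t\in\mathcal G$. The claim holds for the
product $g_2$ of these elements by the same proof, with $y_t$ as the only point that is
forgotten.

Consider the arcs $g_1(\sigma_2)$, $g_2(\sigma_1)$, $g_3(\sigma_3)$ in all the chosen
columns, assigned to levels 1, 2, 3 respectively. Those with two essential ends lift to
our system. We now modify $q$ so that the others become liftable too.

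Every inessential point $z$ of a chosen column can be joined to $\Bd D$ by a path
$\rho_z$ which misses the supports of the $g_j$'s, and meets the chosen points and the
arcs $\sigma_i$ only at $z$. For an outer point, go radially outwards. For an inner
point, go to the center and then out along the negative real axis. Thus our arcs meet
$\rho_z$ only if they end at $z$, and only there.

In each column the essential points are consecutive in the chain $z_0,z_1,z_2,z_3$. We
add the other points one at a time, moving along the chain away from the essential ones.
Each new point $z$ comes with one new arc, joining it to a point $z'$ already present.
Keep the covering unchanged outside a thin neighborhood of $\rho_z$, and give $z$ the
monodromy which makes the new arc liftable. The previous arcs miss $\rho_z$, so their
lifts are unaffected. For each point of index $e$ over $z'$, the fiber gains a disk
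attached along $e$ arcs, and the system gains the block of a $\theta_e$ whose edges enter
that disk through these arcs. Making the attachments one at a time, we see that this
amounts to $e-1$ stabilizations. So the final system is equivalent to the original one.

Lemma \ref{cyclic} now gives three arcs, independent of $X$, which join $\kappa(z_1)$ to
$\kappa(z_2)$, $\kappa(z_0)$ to $\kappa(z_1)$, and $\kappa(z_2)$ to $\kappa(z_3)$. Let
$U$ be the corresponding surface, with marked points $0,\kappa(z_0),\dots,\kappa(z_3)$.
It consists of a disk of degree 1 and a disk of degree 4. The branching indices are
bounded as in case 1.
\end{proof}

Call a positive braided surface $S$ \emph{universal} if every Stein surface is
diffeomorphic to a covering of $B^2\times B^2$ branched over $S$. The next theorem shows
that $U$ and $U'$ are as small as possible. Its lower bounds hold even if the coverings
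are allowed to be unbranched over some components of $S$.

\begin{theorem}\label{sharp}
A universal positive braided surface of degree $m$ with $k$ twist points exists iff
$m\geq4$ and $k\geq3$. Every universal surface has at least two disk components. If it
has only two components, then $m\geq5$.
\end{theorem}

\begin{proof}
Let $S$ be universal, with components $S_i$. Consider a $d$-fold covering $X$ with $c_i$
points over each point of $S_i$. Then
\[
\chi(X)=d-\sum_i(d-c_i)\,\chi(S_i).
\]
If at most one component is a disk, this gives $\chi(X)\geq1$. Since $S^1\times B^3$ is
Stein, at least two components are disks.

Suppose that $k\leq2$. By proposition \ref{cover}, any covering $X$ is then given by a
system $(F;\gamma_1,\dots,\gamma_s)$ formed by two families of disjoint blocks, possibly
empty. The manifold $X$ is $F\times B^2$ with $2$-handles attached along the $\gamma_i$'s
in successive fibers, with framing $-1$ relative to the fiber (see \cite{GS}). So
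$H_2(X)$ consists of the vectors $v\in\mathbb Z^s$ with $\sum v_i[\gamma_i]=0$ in
$H_1(F)$. With a sign which depends only on conventions,
\[
v\cdot v=-\sum_i v_i^2\pm\sum_{i<j}v_iv_j\,(\gamma_i\cdot\gamma_j).
\]
Let $\xi_1,\xi_2\in H_1(F)$ be the sums of the classes $v_i[\gamma_i]$ over the two
families. The terms involving both families add up to $\pm\,\xi_1\cdot\xi_2$, which is
zero because $\xi_2=-\xi_1$. Each block contributes a form
$-\sum v_i^2+\sum\pm v_iv_{i+1}$, which is negative definite. Hence $X$ is negative
definite. The Stein surface $T^2\times B^2$ is not, so $k\geq3$.

If $m\leq3$, then a component other than the two disks has degree 1, so all components
are disks. Then $k=m-\chi(S)\leq1$, which is impossible. If there are only two
components, then $m=k+2\geq5$.

Conversely, for $m=4$ and any $k\geq3$, repeat case 1 of the proof of theorem \ref{main}
with $k$ levels, attaching $k-1$ new copies of $\theta_e$ at each anchor. To increase $m$
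by one, add a trivial branch point of index 2 to the covering of the fiber disk.
\end{proof}

\begin{remark}
The construction is effective, but the numbers of colours and types are very large, and
we do not give explicit braid words for $U$ or $U'$. In contrast with \cite{LP}, our
coverings are not simple and their degrees are not bounded. The latter is unavoidable,
since a fixed surface has only finitely many branched coverings of each degree.
\end{remark}

\section{Stein fillability}\label{fill}

Loi and Piergallini deduced from their theorem that a closed oriented $3$-manifold is
Stein fillable iff it has an open book whose monodromy is a product of right-handed Dehn
twists. Theorem \ref{main} allows us to take all these open books from one braid.

Let $K=\Bd U\subset S^3$. It is a closed $5$-braid with two components, and the braid is
a product of three right-handed half twists. The group $G=\pi_1(B^4-U)$ is a quotient of
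$\pi_1(S^3-K)$, and it has a presentation with five generators and three relations.

\begin{theorem}\label{fillable}
A closed connected oriented $3$-manifold is Stein fillable iff it is a covering of $S^3$
branched over $K$ whose monodromy factors through $G$. Moreover, every Stein fillable
contact structure is supported by the lift, under such a covering, of the open book of
$S^3$ by disks whose binding is the braid axis.
\end{theorem}

\begin{proof}
A covering of $S^3$ branched over $K$ extends to a covering of $B^4$ branched over $U$
iff its monodromy factors through $G$. So the first assertion follows from theorem
\ref{main}. The lifted open book is the boundary open book of the Lefschetz fibration of
proposition \ref{cover}. It therefore supports the contact structure induced by the Stein
structure (see \cite{P}, \cite{LVW}), and this contact structure is invariant under Stein
deformation by Gray's theorem.
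\end{proof}

\begin{corollary}
A closed connected oriented $3$-manifold is Stein fillable iff it has an open book with
monodromy $\varphi_3\circ\varphi_2\circ\varphi_1$, where each $\varphi_j$ is a product of
maps $\mu$ as in lemma \ref{rotate}, supported in disjoint copies of surfaces
$N(\theta_e)$ with $e$ bounded.
\end{corollary}

\begin{proof}
One direction follows from theorem \ref{gp} and proposition \ref{three}. Conversely, such
a monodromy is a product of right-handed Dehn twists, so the criterion of \cite{LP}
applies.
\end{proof}

\end{document}
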